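\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\rb}{\bar\rho}
\newcommand{\rmin}{\rho_{\min}}
\newcommand{\rmax}{\rho_{\max}}
\newcommand{\tq}{\tilde q}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Global Stability and Sharp Decay Rates\\ for a Nonlocal Traffic Flow Model on a Ring Road}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the nonlocal LWR model, each vehicle chooses its speed from a weighted average of the density ahead. Huang and Du proved that on a ring road the density converges exponentially to its mean, provided that the speed function is linear, the kernel is smooth, non-increasing and non-constant, and the initial density is bounded away from zero. We determine the long-time behavior for nonlinear speed functions, all bounded non-increasing kernels, and all bounded initial densities, vacuum included. Every solution converges strongly to a traveling wave. The limit is the uniform flow unless the kernel is a step function on a rational grid; thus the constant kernel is globally stabilizing exactly when its range is irrational. The convergence is uniformly exponential if and only if the linearized equation has a spectral gap. For a class of kernels containing those of Huang and Du, we find the exact exponent in every $L^p$ norm, with and without vacuum.
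\end{abstract}

\section{Introduction}

A connected vehicle can respond to traffic far beyond the car in front of it. One hopes that this information will damp traffic waves, but the outcome depends on how it is weighted. This paper determines, for a standard macroscopic model, which monotone weights remove all waves from a ring road and how fast they do so.

\subsection{Background mathematical models}

The density $\rho(x,t)$ and the velocity $u(x,t)$ of traffic satisfy the continuity equation $\partial_t\rho+\partial_x(\rho u)=0$. The Lighthill--Whitham--Richards (LWR) model \cite{LW,R} closes this equation by $u=U(\rho)$, where $U$ is a non-increasing \emph{desired speed function}. The usual example is the Greenshields function $U(\rho)=1-\rho$.

\subsection{Nonlocal LWR model}

The model of \cite{BG,GS} evaluates $U$ at an average of the downstream density:
\begin{equation}\label{eq:model}
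\partial_t\rho+\partial_x(\rho u)=0,\qquad u=U(q),\qquad q(x,t)=\int_0^\infty\rho(x+s,t)\,w(s)\,ds .
\end{equation}
We study \eqref{eq:model} on the ring road $\T=\mathbb R/\Z$. The mean density $\rb$ is conserved, and $\rho\equiv\rb$ is a solution, called the \emph{uniform flow}.

\subsection{Related work}

The closest result is that of Huang and Du \cite{HD}. They take $U(\rho)=1-\rho$, a kernel that is $C^1$, non-increasing and non-constant on its support $[0,\delta]$, and data with $\rho_0\ge\rmin>0$. In the notation introduced below, they prove
\begin{equation}\label{eq:HD}
\norm{\rho(\cdot,t)-\rb}_{L^2}\le e^{-\rmin\gamma t}\norm{\rho_0-\rb}_{L^2}.
\end{equation}
They leave open the cases of nonlinear $U$, of data with vacuum, and of other $L^p$ norms, and their computations suggest that the true exponent is $\rb\gamma$. Karafyllis, Theodosis and Papageorgiou \cite{KTP} used the relative entropy to prove local exponential stability for a variant with a look-behind term. Both papers exhibit traveling waves for constant kernels of rational range.

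Other long-time results concern monotone traveling waves on the line \cite{RS}, traffic behind a controlled leading vehicle \cite{FGH}, and traveling waves of mixed nonlocal--local systems on the circle \cite{CGN}. We know of no earlier global stability theorem for \eqref{eq:model} on the ring with nonlinear $U$ or with vacuum.

Some of our tools come from the study of the local limit. The equation for the material derivative of $q$, and the entropy dissipation that it yields, are due to Colombo, Crippa, Marconi and Spinolo \cite{CCMS}. Coclite, De Nitti and Huang \cite{CDH} treated the local limit by compensated compactness, and a rearrangement inequality was introduced into the subject by Bressan and Shen \cite{BS}. We also use an interaction functional, a quantitative form of Tartar's method \cite{T} (see \cite{GP}), and an entropic version of the total variation regularization of Rudin, Osher and Fatemi \cite{ROF}. The main new ingredient is that the minimum value of this regularization is almost monotone along solutions (Lemma~\ref{lem:fine}).

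\subsection{Main results}

We write $\norm{\cdot}_p$ for the norm of $L^p(\T)$ and fix numbers $0\le\rmin<\rb<\rmax<\infty$. The value $\rmin=0$ is allowed.
\begin{itemize}
\item[({\bf A1})] The initial density $\rho_0$ belongs to
$\cX=\{\rho\in L^\infty(\T):\ \rmin\le\rho\le\rmax,\ \int_\T\rho\,dx=\rb\}$.
\item[({\bf A2})] $U$ is Lipschitz and non-increasing. It is $C^2$ near $\rb$, and $U'(\rb)<0$.
\end{itemize}
Thus $U$ may have corners and flat parts away from $\rb$. We set
\[
c=U(\rb),\qquad a=-U'(\rb),\qquad \sigma=a\rb .
\]
\begin{itemize}
\item[({\bf A3})] $w$ is bounded, nonnegative and non-increasing on $(0,\infty)$, and $\int_0^\infty w\,ds=1$.
\end{itemize}
The following well-posedness result is \cite[Theorem~2.2]{KP}; see also \cite[Proposition~2.1]{CCMS}. It is stated there on the line, and periodicity is preserved by uniqueness.

\begin{thm}\label{thm:wp}
Under \textup{(A1)--(A3)}, equation \eqref{eq:model} has a unique bounded weak solution $\rho\in C([0,\infty);L^1(\T))$ with $\rho(\cdot,0)=\rho_0$. It satisfies $\operatorname{ess\,inf}\rho_0\le\rho\le\operatorname{ess\,sup}\rho_0$. In particular, $\rho(\cdot,t)\in\cX$ for all $t$.
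\end{thm}

Throughout, $C$ denotes a positive constant that depends only on $U,w,\rb,\rmin,\rmax$ and on the exponent $p$ when there is one. It never depends on $\rho_0\in\cX$. Further dependence is shown by a subscript.

Call $w$ \emph{resonant} if, for some integer $N\ge1$, it is constant on each interval $(j/N,(j+1)/N)$, $j\ge 0$. The least such $N$ is the \emph{order} of $w$. Our first result describes the limit of every solution.

\begin{thm}\label{thm:limit}
Assume \textup{(A1)--(A3)}. Then $\norm{q(\cdot,t)-\rb}_\infty\le C(1+t)^{-1/6}$, and there is $\varphi\in\cX$ such that
\[
\lim_{t\to\infty}\norm{\rho(\cdot+ct,t)-\varphi}_p=0\qquad\text{for all }1\le p<\infty .
\]
If $w$ is not resonant, then $\varphi\equiv\rb$. If $w$ is resonant of order $N$, then $\varphi$ is $1/N$-periodic, and every $1/N$-periodic $\varphi\in\cX$ gives a solution $\varphi(x-ct)$.

Hence the uniform flow attracts all solutions if and only if $w$ is not resonant. For the constant kernel $w=\delta^{-1}\mathbf 1_{(0,\delta)}$, this holds if and only if $\delta$ is irrational.
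\end{thm}

To describe the speed of convergence, let $\mu=-dw$ on $(0,\infty)$. This is a positive measure of mass $\kappa=w(0+)$. Write $\mu=|w'(s)|\,ds+\mu_{\rm s}$, where $\mu_{\rm s}$ is singular, and define
\begin{equation}\label{eq:gamma}
\gamma_k=\int(1-\cos2\pi ks)\,d\mu(s),\qquad \gamma=\inf_{k\ge1}\gamma_k,\qquad m=\int_0^\infty|w'(s)|\,ds .
\end{equation}
We shall see that $\sigma\gamma$ is the spectral gap of the linearized equation, and that $m>0$ implies $\gamma>0$. We say that $w$ has \emph{no Cantor part} if $\mu_{\rm s}$ is purely atomic. The kernels of \cite{HD} have $m>0$ and no Cantor part. Finally, let
\[
S_p(t)=\sup_{\rho_0\in\cX}\norm{\rho(\cdot,t)-\rb}_p .
\]

\begin{thm}\label{thm:rate}
Assume \textup{(A1)--(A3)}.
\begin{enumerate}
\item[\rm(i)] If $\gamma=0$, there is no uniform decay: $\inf_{t\ge0}S_1(t)>0$.
\item[\rm(ii)] If $\gamma>0$, then
\[
\norm{\rho(\cdot,t)-\rb}_2\le Ce^{-\sigma\gamma t/2}\norm{\rho_0-\rb}_2,\qquad \norm{u(\cdot,t)-c}_2\le Ce^{-\sigma\gamma t}.
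\]
\item[\rm(iii)] If $m>0$ and $\rmin>0$, then $\norm{\rho(\cdot,t)-\rb}_2\le Ce^{-\sigma\gamma t}\norm{\rho_0-\rb}_2$.
\item[\rm(iv)] If $m>0$ and $w$ has no Cantor part, then for every $1\le p\le\infty$,
\[
\lim_{t\to\infty}\frac1t\ln S_p(t)=-\lambda_p,\qquad
\lambda_p=\begin{cases}\sigma\gamma,&\rmin>0,\\ \sigma\min\{\gamma,\,m/p\},&\rmin=0.\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{rem}
In the setting of \cite{HD} we have $\sigma=\rb$. Part (iii) replaces the exponent $\rmin\gamma$ in \eqref{eq:HD} by $\rb\gamma$, at the price of a constant $C$. Part (iv) shows that this exponent is optimal. The term $\sigma m/p$ has a simple meaning: an empty stretch of road never disappears, and its length can shrink as slowly as $e^{-\sigma mt}$.
\end{rem}

\begin{rem}
For $U(\rho)=1-\rho$, monotonicity of a $C^1$ kernel can be dropped altogether, and $\gamma>0$ is then necessary and sufficient for global exponential stability (Proposition~\ref{prop:linear}). For general $U$ it cannot be dropped (Section~\ref{sec:counter}).
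\end{rem}

Section~\ref{sec:stab} contains the proofs and these two complements. Section~\ref{sec:examples} evaluates the results for the standard kernels, and Section~\ref{sec:conclusion} lists what remains open.

\section{Stability analysis}\label{sec:stab}

The velocity $u$ is more regular than $\rho$, and we treat it first. Once it is nearly constant, the nonlinearity of $U$ becomes a perturbation. We then prove compactness of the density, which gives Theorem~\ref{thm:limit}, and matching upper and lower bounds, which give Theorem~\ref{thm:rate}.

We write $g=\rho-\rb$ and $\tq=q-\rb$, and let $f$ be the primitive of $g$ in $x$ with mean zero. The Lipschitz constant of $U$ is $\Lambda$, and $\langle y\rangle$ is the distance from $y$ to $\Z$. Integrals in $x$ are over $\T$.

\subsection{Spectral analysis and linear stability}

For a periodic function $h$, define
\[
\cL h(x)=\int\big(h(x+s)-h(x)\big)\,d\mu(s)=\partial_x\int_0^\infty h(x+s)w(s)\,ds .
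\]
Then $\partial_xq=\cL\rho$ and $\tq=\cL f$, and $\norm{\cL h}_p\le2\kappa\norm h_p$. The operator $\cL$ is a Fourier multiplier whose symbol has real part $-\gamma_k$. The linearization of \eqref{eq:model} at $\rb$ is $\partial_tg+c\,\partial_xg=\sigma\cL g$, so its $k$th mode decays at the rate $\sigma\gamma_k$. Put
\[
\Gamma(h)=-\int h\,\cL h\,dx=\frac12\iint\big(h(x+s)-h(x)\big)^2\,d\mu\,dx=\sum_{k\in\Z}\gamma_k|\hat h(k)|^2 .
\]
Since $\tq$ vanishes somewhere, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:LG}
\norm{\tq}_\infty^2\le\norm{\cL\rho}_2^2\le2\kappa\,\Gamma(\rho).
\end{equation}

Let $G$ be the closed subgroup of $\T$ generated by $\operatorname{supp}\mu$ modulo $1$. Then $G=\T$ if $w$ is not resonant, and $G=N^{-1}\Z/\Z$ if $w$ is resonant of order $N$. Let $\Pi$ denote averaging over translations by $G$. It is the projection onto the Fourier modes with $\gamma_k=0$, and $\Pi\cL=\cL\Pi=0$. In particular $\Pi\tq=0$. In the resonant case $\gamma_k$ is $N$-periodic in $k$, so
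\begin{equation}\label{eq:res}
\norm{\rho-\Pi\rho}_2^2\le C\,\Gamma(\rho).
\end{equation}

\begin{lemm}\label{lem:spec}
If $m>0$, then $\gamma>0$. If $w$ has no Cantor part, there are integers $N_j\to\infty$ with $\int\langle N_js\rangle\,d\mu_{\rm s}\to0$, and $\gamma\le m$.
\end{lemm}

\begin{proof}
We have $\gamma_k\ge\int(1-\cos2\pi ks)|w'|\,ds$. If $m>0$, the right side is positive for every $k\ge1$, and it tends to $m$ by the Riemann--Lebesgue lemma. If $\mu_{\rm s}$ is atomic, apply Dirichlet's simultaneous approximation theorem to larger and larger finite sets of atoms. This gives the integers $N_j$, and $\gamma_{N_j}\to m$.
\end{proof}

\subsection{Energy estimates}

We have $\partial_xq=\cL\rho$ and $\partial_tq=-\cL(\rho u)$, so $q$ and $u$ are Lipschitz in $(x,t)$, with constants at most $C$. The flow of $u$ therefore consists of bi-Lipschitz maps of $\T$, and it transports the measure $\rho\,dx$. Along almost every characteristic, the Jacobian $J$ satisfies $\dot J=J\partial_xu$ and the density satisfies $\dot\rho=-\rho\,\partial_xu$. It follows that
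\begin{equation}\label{eq:renorm}
\frac d{dt}\int\eta(\rho)\,dx=-\int\big(\rho\eta'(\rho)-\eta(\rho)\big)\partial_xu\,dx
\end{equation}
for locally Lipschitz $\eta$ and for $\eta(\rho)=\rho\ln\rho$. Differential relations in $t$ are understood almost everywhere.

Define the energy and its dissipation by
\[
E(t)=\frac12\int\tq^2\,dx,\qquad D(t)=\iint\rho(x+s,t)\big(u(x+s,t)-u(x,t)\big)^2\,d\mu\,dx .
\]
The next lemma is a periodic form of the entropy computation in \cite{CCMS}.

\begin{lemm}\label{lem:E}
We have $E'\le-D/(2\Lambda)$ and $\norm{\partial_tu+u\,\partial_xu}_2^2\le CD$. In particular $\int_0^\infty D\,dt\le C$.
\end{lemm}

\begin{proof}
Let a subscript $s$ denote evaluation at $x+s$. Then
\[
\partial_tq+u\,\partial_xq=-\cL(\rho u)+u\,\cL\rho=\int\rho_s\,(u-u_s)\,d\mu .
\]
The second inequality follows from the chain rule and the Cauchy--Schwarz inequality.

For the first, multiply by $\tq$ and integrate. The term $\tq\,U(q)\partial_xq$ is a derivative, so $E'=\iint\rho_s\,\tq\,(u-u_s)\,d\mu\,dx$. Let $Z(r)=\int_{\rb}^r(\zeta-\rb)U'(\zeta)\,d\zeta$. Then
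\[
0=\int Z(q)\,\partial_xq\,dx=\int Z(q)\,\cL\rho\,dx=\iint\rho_s\big(Z(q)-Z(q_s)\big)\,d\mu\,dx .
\]
Subtracting, we obtain
\[
E'=-\iint\rho_s\int_{q_s}^{q}(q-\zeta)\,|U'(\zeta)|\,d\zeta\,d\mu\,dx .
\]
Since $|q-\zeta|\ge|U(q)-U(\zeta)|/\Lambda$, the inner integral is at least $(u-u_s)^2/(2\Lambda)$.
\end{proof}

The dissipation $D$ degenerates in vacuum. However, Lemma~\ref{lem:E} says that $u$ is a uniformly Lipschitz solution of the Burgers equation with a square-integrable force. This is enough to make $u$ flatten.

\begin{lemm}\label{lem:q}
$\norm{\tq(\cdot,t)}_\infty\le C(1+t)^{-1/6}$.
\end{lemm}

\begin{proof}
Let $\bar u=\int u\,dx$, $v=u-\bar u$, $F=\partial_tu+u\,\partial_xu$ and $F_0=F-\int F\,dx$. Let $\psi$ and $\Psi$ be the mean-zero primitives of $v$ and $F_0$. Then
\[
\partial_tv+(\bar u+v)\partial_xv=F_0,\qquad \partial_t\psi+\bar uv+\tfrac12v^2-\tfrac12\norm v_2^2=\Psi .
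\]
After an integration by parts, the terms containing $\bar u$ cancel in the following derivative:
\[
\frac d{dt}\,\frac12\int\psi v^2\,dx=\frac1{12}\norm v_4^4+\frac14\norm v_2^4+\frac12\int\Psi v^2\,dx+\int\psi vF_0\,dx .
\]
Since $\norm\Psi_\infty\le\norm F_2$ and $\norm\psi_\infty\le\norm v_2\le\norm v_4$, the right side is at least
\[
\tfrac13\norm v_2^4-\tfrac32\norm F_2\norm v_2^2\ge\tfrac16\norm v_2^4-4\norm F_2^2 .
\]
The quantity $\int\psi v^2\,dx$ is bounded. Lemma~\ref{lem:E} therefore gives $\int_0^\infty\norm v_2^4\,dt\le C$.

By (A2), $(r-\rb)^2\le C(c-U(r))(r-\rb)$ on $[0,\rmax]$. As $\tq$ has mean zero, we get $\norm\tq_2^2\le-C\int v\tq\,dx$, and so $\norm\tq_2\le C\norm v_2$. Thus $\int_0^\infty E^2\,dt\le C$. Since $E$ is non-increasing, $E(t)\le Ct^{-1/2}$. Finally, $\norm\tq_\infty^3\le3\norm{\partial_xq}_\infty\norm\tq_2^2\le CE$.
\end{proof}

By (A2), whenever $\norm\tq_\infty$ is below a fixed threshold,
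\begin{equation}\label{eq:A}
\partial_xu=-A\,\cL\rho,\qquad\text{where } A=-U'(q)\ge a/2\ \text{ and }\ |A-a|\le C|\tq| .
\end{equation}
By Lemma~\ref{lem:q} this holds for $t\ge T_0$, with $T_0$ independent of $\rho_0\in\cX$.

Our second Lyapunov functional is the relative entropy $V(t)=\int\rho\ln(\rho/\rb)\,dx$. By \eqref{eq:renorm},
\begin{equation}\label{eq:V}
V'=-\int\rho\,\partial_xu\,dx=-\int g\,\partial_xu\,dx .
\end{equation}
Taylor's formula and the inequality $\ln y\le y-1$ give
\begin{equation}\label{eq:Vbounds}
\frac{\norm g_2^2}{2\rmax}\le V\le\frac{\norm g_2^2}{\rb},\qquad\text{and}\qquad V\le\frac{\norm g_2^2}{2(\rb-\norm g_\infty)}\ \text{ if }\norm g_\infty<\rb .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:limit}}

We need two things: that $\Gamma(\rho)$ is integrable in time, and that the solution does not develop finer and finer oscillations. The first rests on an inequality that requires neither a spectral gap nor a positive density.

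\begin{lemm}[Weighted Poincar\'e inequality]\label{lem:poincare}
For every $\eps>0$ there is $\theta>0$ such that every $\rho\in\cX$ with $\norm\tq_\infty\le\theta$ satisfies
\[
\int\rho\,\tq^2\,dx\le\eps\,\Gamma(\rho)+\frac1\theta\iint\rho(x)\big(q(x)-q(x-s)\big)^2\,d\mu\,dx .
\]
\end{lemm}

\begin{proof}
Suppose that the inequality fails for $\theta=1/n$ and some $\rho_n$, for every $n$. Put $b_n^2=\int\rho_n\tq_n^2\,dx>0$ and $z_n=\tq_n/b_n$. By \eqref{eq:LG}, $\norm{z_n'}_2^2\le2\kappa/\eps$, and $z_n$ has mean zero. Along a subsequence, $z_n\to z$ uniformly and $\rho_n\to\rho_*$ weakly-$*$. In the limit,
\[
\Pi z=0,\qquad\int\rho_*z^2\,dx=1,\qquad\int\rho_*(x)\int\big(z(x)-z(x-s)\big)^2\,d\mu\,dx=0 .
\]
Moreover $\cL\rho_n=\tq_n'\to0$ in distributions. Hence $\cL\rho_*=0$, and $\rho_*$ is $G$-invariant, as is its support $\Sigma$.

By continuity, $z(x-s)=z(x)$ for all $x\in\Sigma$ and $s\in\operatorname{supp}\mu$. A closed subsemigroup of $\T$ is a group. Iterating, we find that $z$ is constant on $x+G$ for each $x\in\Sigma$. Then $z=\Pi z=0$ on $\Sigma$, which contradicts $\int\rho_*z^2\,dx=1$.
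\end{proof}

\begin{lemm}\label{lem:Gamma}
$\int_0^\infty\Gamma(\rho(\cdot,t))\,dt\le C$.
\end{lemm}

\begin{proof}
For $t\ge T_0$, equations \eqref{eq:LG}, \eqref{eq:A} and \eqref{eq:V} give
\[
V'=-a\Gamma(\rho)+\int\rho\,(A-a)\,\cL\rho\,dx\le-\frac{3a}4\Gamma(\rho)+C\int\rho\,\tq^2\,dx .
\]
Apply Lemma~\ref{lem:poincare} with a small fixed $\eps$. Its hypothesis holds for large $t$ by Lemma~\ref{lem:q}, and its double integral is at most $4D/a^2$ because $A\ge a/2$. Thus $V'\le-\frac a2\Gamma(\rho)+CD$ for large $t$. We conclude by Lemma~\ref{lem:E} and $V\ge0$.
\end{proof}

When $\gamma=0$, the dissipation $\Gamma$ can be arbitrarily small on oscillations of fixed amplitude. To control such oscillations we define, for $r>0$ and $\rho\in\cX$,
\begin{equation}\label{eq:Phi}
\Phi_r(\rho)=\inf_{\ell\in BV(\T)}\Big\{\int\big(\rho\ln\rho-\rho-\rho\ell+e^\ell\big)\,dx+r\,\TV(\ell)\Big\}.
\end{equation}
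The integrand is nonnegative, and it vanishes exactly when $e^\ell=\rho$. One may think of $\Phi_r(\rho)$ as the part of the entropy carried by fine scales.

\begin{lemm}\label{lem:min}
For each $\rho\in\cX$, $\Phi_r(\rho)\to0$ as $r\to0$. The infimum in \eqref{eq:Phi} is attained at some $\ell$ for which $h=e^\ell$ satisfies $h\le\rmax$ and
\begin{gather}
\norm{\rho-h}_2^2\le2\rmax\Phi_r(\rho),\qquad\TV(h)\le\rmax\Phi_r(\rho)/r,\label{eq:h1}\\
\int(\rho-h)\,\cL\rho\,dx\le0.\label{eq:h2}
\end{gather}
\end{lemm}

\begin{proof}
The integral in \eqref{eq:Phi} is small for $\ell=\ln(\rho+\eps)$ with $\eps$ small, and it stays small after a slight mollification of $\ell$. This proves the first assertion.

Along a minimizing sequence, $\TV(\ell)$ is bounded. The mean $\bar\ell$ is also bounded, because $\int(e^\ell-\rho\ell)\,dx\ge e^{\bar\ell}-\rb\,\bar\ell-\rb\,\TV(\ell)$. Helly's theorem gives a minimizer. Replacing $\ell$ by $\min\{\ell,\ln\rmax\}$ increases neither term, so we may assume $h\le\rmax$. Then \eqref{eq:h1} follows from $\rho\ln(\rho/h)-\rho+h\ge(\rho-h)^2/(2\rmax)$ and $\TV(h)\le\rmax\TV(\ell)$.

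Comparing $\ell$ with $\ell+\eps\psi$ and letting $\eps\downarrow0$ gives
\[
\int(\rho-h)\psi\,dx\le r\,\TV(\psi)\qquad\text{for all }\psi\in BV(\T).
\]
For $0<\eps<1/\rmax$, both $\ell-\eps h$ and $\eps h$ are non-decreasing functions of $\ell$. Hence $\TV(\ell-\eps h)=\TV(\ell)-\eps\TV(h)$. Comparing $\ell$ with $\ell-\eps h$ now gives
\[
\int(\rho-h)h\,dx\ge r\,\TV(h).
\]
Take $\psi=h(\cdot+s)$, subtract, and integrate against $\mu$. This yields $\int(\rho-h)\cL h\,dx\le0$. Adding $\int(\rho-h)\cL(\rho-h)\,dx=-\Gamma(\rho-h)\le0$ proves \eqref{eq:h2}.
\end{proof}

\begin{lemm}[Almost monotonicity]\label{lem:fine}
There is a constant $C$, independent of $r$, such that
\[
\Phi_r(\rho(\cdot,t))\le\Phi_r(\rho(\cdot,t_0))+C\int_{t_0}^t\Gamma(\rho(\cdot,\tau))\,d\tau\qquad\text{for }t\ge t_0\ge T_0 .
\]
\end{lemm}

\begin{proof}
Fix $t$, write $\rho=\rho(\cdot,t)$, and let $\ell$ and $h$ be given by Lemma~\ref{lem:min}. For small $\tau$ of either sign, let $Y$ be the flow map from time $t$ to time $t+\tau$. Its Jacobian is $J=1+O(\tau)$.

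Use $\ell\circ Y^{-1}$ as a competitor at time $t+\tau$. The terms $\TV(\ell)$, $\int\rho\,dx$ and $\int\rho\ell\,dx$ do not change. The term $\int e^\ell\,dx$ becomes $\int hJ\,dx$, and $\int\rho\ln\rho\,dx$ becomes $\int\rho\ln(\rho/J)\,dx$. Therefore
\begin{align*}
\Phi_r(\rho(\cdot,t+\tau))-\Phi_r(\rho(\cdot,t))&\le\int\big(h(J-1)-\rho\ln J\big)\,dx\\
&=\int(h-\rho)(J-1)\,dx+O(\tau^2).
\end{align*}
The bounds are uniform in $t$, so $t\mapsto\Phi_r(\rho(\cdot,t))$ is Lipschitz.

As $\tau\downarrow0$, the functions $(Y(x)-x)/\tau$ converge uniformly to $u(x,t)$. Their derivatives $(J-1)/\tau$ are bounded, and hence converge weakly-$*$ to $\partial_xu(\cdot,t)$. For $t\ge T_0$, we deduce from \eqref{eq:A}, \eqref{eq:h2} and \eqref{eq:LG} that
\[
\frac d{dt}\Phi_r\le\int(\rho-h)A\,\cL\rho\,dx\le\int(\rho-h)(A-a)\,\cL\rho\,dx\le C\norm\tq_\infty\norm{\cL\rho}_2\le C\,\Gamma(\rho).\qedhere
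\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The estimate for $q$ is Lemma~\ref{lem:q}. We show that the orbit $\{\rho(\cdot+ct,t):t\ge0\}$ is precompact in $L^2$ and that each of its Fourier coefficients converges.

Let $\eps>0$. By Lemma~\ref{lem:Gamma}, choose $t_0\ge T_0$ so that the last term in Lemma~\ref{lem:fine} is below $\eps$ for all $t$. Then choose $r$ with $\Phi_r(\rho(\cdot,t_0))<\eps$. For all $t\ge t_0$ we have $\Phi_r(\rho(\cdot,t))<2\eps$. By \eqref{eq:h1}, $\rho(\cdot+ct,t)$ lies within $L^2$ distance $2\sqrt{\rmax\eps}$ of the compact set
\[
\{h:\ 0\le h\le\rmax,\ \TV(h)\le2\rmax\eps/r\}.
\]
The part of the orbit with $t\le t_0$ is compact by continuity. So the orbit is totally bounded.

If $\gamma_k>0$, then $\gamma_k|\hat\rho(k,t)|\le2\pi|k|\,|\hat q(k,t)|\to0$. In the nonresonant case this covers every $k\ne0$, and we obtain $\varphi\equiv\rb$.

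In the resonant case, it remains to treat $\Pi\rho$, which satisfies
\[
(\partial_t+c\,\partial_x)\Pi\rho+\partial_x\Pi\big(\rho(u-c)\big)=0 .
\]
Since $\Pi\tq=0$,
\[
\Pi\big(\rho(u-c)\big)=\Pi\big((\rho-\Pi\rho)(u-c)\big)+(\Pi\rho)\,\Pi(u-c+a\tq).
\]
We have $|u-c|\le\Lambda|\tq|$ and $|u-c+a\tq|\le C\tq^2$. By \eqref{eq:LG} and \eqref{eq:res}, the $L^1$ norm of this flux is at most $C\Gamma(\rho)$, which is integrable in time. Hence $e^{2\pi ikct}\hat\rho(k,t)$ converges for each $k\in N\Z$.

Thus $\rho(\cdot+ct,t)$ converges in $L^2$ to a $G$-invariant $\varphi\in\cX$. By boundedness, it converges in every $L^p$ with $p<\infty$. Conversely, if $\varphi\in\cX$ is $G$-invariant, then $\partial_xq=\cL\varphi=0$. So $u\equiv c$, and $\varphi(x-ct)$ is a solution.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

We begin with the upper bounds.

\begin{proof}[Proof of part \textup{(ii)}]
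By \eqref{eq:V} and \eqref{eq:Vbounds}, $|V'|\le C\norm g_2^2\le CV$ at all times. Whenever \eqref{eq:A} holds,
\begin{equation}\label{eq:Vgap}
V'=\int gA\,\cL g\,dx\le-\big(a\gamma-C\norm\tq_\infty\big)\norm g_2^2 .
\end{equation}
By Lemma~\ref{lem:q}, the bracket exceeds $a\gamma/2$ after a time independent of $\rho_0$. From then on, $V'\le-(\sigma\gamma-C\norm\tq_\infty)V$ and $V'\le-\sigma\gamma V/2$. The second inequality shows that $\norm g_2$ decays exponentially, and so $\int_0^\infty\norm\tq_\infty\,dt\le C$ by \eqref{eq:LG}. The first then gives $V(t)\le Ce^{-\sigma\gamma t}V(0)$. By \eqref{eq:Vbounds}, this is the estimate for the density.

For the velocity, write $\rho u=c\rho-\sigma\tq+R$, where $R=g(u-c)+\rb\,(u-c+a\tq)$. Then
\begin{equation}\label{eq:f}
\partial_tf+c\,\partial_xf=\sigma\cL f-R+\int R\,dx,\qquad\norm R_2\le C\norm\tq_\infty\norm g_2 .
\end{equation}
Since $\norm\tq_\infty^2\le2\norm\tq_2\norm{\partial_xq}_2\le C\norm f_2\norm g_2$, we get
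\[
\frac d{dt}\norm f_2\le-\sigma\gamma\norm f_2+C\norm f_2^{1/2}\norm g_2^{3/2}\le-\big(\sigma\gamma-C\norm g_2^{1/2}\big)\norm f_2+C\norm g_2^{5/2}.
\]
Here $\norm g_2^{1/2}$ is integrable and $\norm g_2^{5/2}\le Ce^{-5\sigma\gamma t/4}$. Gronwall's lemma gives
\begin{equation}\label{eq:fdecay}
\norm{f(\cdot,t)}_2\le Ce^{-\sigma\gamma t}.
\end{equation}
Finally, $\norm{u-c}_2\le\Lambda\norm{\cL f}_2\le C\norm f_2$.
\end{proof}

To treat other norms, we split the operator according to the decomposition of $\mu$:
\[
\cL g=\int\big(g(\cdot+s)-g\big)\,d\mu_{\rm s}-mg+Kg,\qquad Kg(x)=\int_0^\infty g(x+s)|w'(s)|\,ds .
\]
Approximate the periodization of $|w'|$ in $L^1(\T)$ by a smooth function, and integrate by parts in the smooth term. This gives, for every $\eps>0$ and $1\le p\le\infty$,
\begin{equation}\label{eq:K}
\norm{Kg}_p\le\eps\norm g_p+C_\eps\norm f_2 .
\end{equation}
We also use the rearrangement inequality of \cite{BS,HD}: for non-decreasing $P$,
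\begin{equation}\label{eq:rearr}
\int P(\rho(x))\big(\rho(x+s)-\rho(x)\big)\,dx\le0 .
\end{equation}
Indeed, if $Q$ is a primitive of $P$, convexity bounds the integrand by $Q(\rho(x+s))-Q(\rho(x))$.

\begin{lemm}\label{lem:upper}
Let $m>0$. If $p<\infty$ and $\lambda<\sigma\min\{\gamma,m/p\}$, then $S_p(t)\le C_\lambda e^{-\lambda t}$. If $\rmin>0$ and $\lambda<\sigma\min\{\gamma,m\}$, then $S_\infty(t)\le C_\lambda e^{-\lambda t}$.
\end{lemm}

\begin{proof}
Let $p<\infty$ and $y=\norm g_p$. Take $\eta(\rho)=|\rho-\rb|^p$ in \eqref{eq:renorm}. The function $P=\rho\eta'-\eta$ is non-decreasing on $[0,\infty)$, and
\[
|P|\le C|g|^{p-1},\qquad Pg=\big((p-1)\rho+\rb\big)|g|^p\ge\rb\,|g|^p .
\]
By \eqref{eq:rearr}, the singular part of $\cL$ contributes a nonpositive term to $\int P\,\cL g\,dx$. So for $t\ge T_0$,
\[
(y^p)'=\int PA\,\cL g\,dx\le-\sigma m\,y^p+Cy^{p-1}\big(\norm{Kg}_p+\norm\tq_\infty y\big).
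\]
By \eqref{eq:fdecay}, \eqref{eq:K} and Lemma~\ref{lem:q}, for each $\eps>0$ and all $t\ge C_\eps$,
\[
y'\le-(\sigma m/p-\eps)\,y+C_\eps e^{-\sigma\gamma t}.
\]
This proves the first assertion.

Now let $\rmin>0$ and $y=\norm g_\infty$. Suppose that $\beta=\rho A$ satisfies $0<\beta_0\le\beta\le\beta_1$ for $t\ge t_0\ge T_0$. Put $B=\kappa\beta_1$ and let $0<\eps<m$. Along almost every characteristic, $\dot g=\beta\,\cL g$, that is,
\[
\dot g+Bg=(B-\beta\kappa)\,g+\beta\int g(\cdot+s)\,d\mu_{\rm s}+\beta Kg .
\]
The measure $\mu_{\rm s}$ has mass $\kappa-m$. By \eqref{eq:fdecay} and \eqref{eq:K}, the right side is at most $(B-\beta_0(m-\eps))\,y+C_\eps e^{-\sigma\gamma t}$ in absolute value. Multiply by $e^{Bt}$, integrate, and take the essential supremum over characteristics:
\[
e^{Bt}y(t)\le e^{Bt_0}y(t_0)+\int_{t_0}^te^{B\tau}\Big[\big(B-\beta_0(m-\eps)\big)\,y(\tau)+C_\eps e^{-\sigma\gamma\tau}\Big]\,d\tau .
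\]
By Gronwall's lemma, $y$ decays at any rate below $\min\{\beta_0(m-\eps),\sigma\gamma\}$, uniformly in $\rho_0$. We first take $\beta_0=a\rmin/2$, which shows that $S_\infty(t)\to0$. Then $\beta\to\sigma$ uniformly, and we repeat the argument with $t_0$ large and $\beta_0$ close to $\sigma$.
\end{proof}

\begin{proof}[Proof of part \textup{(iii)}]
For large $t$, \eqref{eq:Vgap} and the last bound in \eqref{eq:Vbounds} give
\begin{equation}\label{eq:Vsharp}
V'\le-\big(2\sigma\gamma-C\norm g_\infty\big)V .
\end{equation}
By Lemma~\ref{lem:upper}, $\int_0^\infty\norm g_\infty\,dt\le C$. Together with $|V'|\le CV$ on the initial time interval, this gives $V(t)\le Ce^{-2\sigma\gamma t}V(0)$.
\end{proof}

The lower bounds come from two families of data. The first consists of small sine waves.

\begin{lemm}\label{lem:sine}
If $\gamma>0$, then $\liminf_{t\to\infty}t^{-1}\ln S_1(t)\ge-\sigma\gamma$.
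\end{lemm}

\begin{proof}
Fix $k\ge1$ with $\gamma_k<2\gamma$, and take $\rho_0=\rb+\theta\cos2\pi kx$ with $\theta>0$ small. By Theorem~\ref{thm:wp}, $\norm g_\infty\le\theta$. Hence \eqref{eq:Vsharp} holds for all $t\ge0$, and $\norm g_2^2\le C\theta^2e^{-(2\sigma\gamma-C\theta)t}$. By \eqref{eq:f} and \eqref{eq:LG},
\begin{equation}\label{eq:mode}
\frac d{dt}\hat f(k)=z_k\hat f(k)-\hat R(k),\qquad\operatorname{Re}z_k=-\sigma\gamma_k,\qquad|\hat R(k)|\le C\norm g_2^2 .
\end{equation}
For small $\theta$, Duhamel's formula gives
\[
|\hat f(k,t)|\ge e^{-\sigma\gamma_kt}\Big(\frac\theta{4\pi k}-C_k\theta^2\Big),
\]
and the bracket is positive. Since $\norm g_1\ge2\pi k|\hat f(k)|$ and $\gamma_k$ can be taken arbitrarily close to $\gamma$, the lemma follows.
\end{proof}

The second family consists of square waves. Let $H_0=(\rmax-\rb)/(\rmax-\rmin)$. For $N\ge1$, let $\rho_0^N\in\cX$ be the $1/N$-periodic function equal to $\rmin$ on $(0,H_0/N)$ and to $\rmax$ on $(H_0/N,1/N)$. The solution is $1/N$-periodic. Let $I(t)$ be the image of $(0,H_0/N)$ under the flow, and put $H(t)=N|I(t)|\le1$. Since $f$ is $1/N$-periodic, has mean zero and is $\rmax$-Lipschitz,
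\begin{equation}\label{eq:square}
\norm f_\infty\le\frac{\rmax}N,\qquad\norm\tq_\infty=\norm{\cL f}_\infty\le\frac{\rmax}N\int\langle Ns\rangle\,d\mu .
\end{equation}

\begin{proof}[Proof of part \textup{(i)}]
We have $1-\cos2\pi y\ge8\langle y\rangle^2$, so $\int\langle Ns\rangle\,d\mu\le C\gamma_N^{1/2}$. By \eqref{eq:square}, $|H'|\le2N\Lambda\norm\tq_\infty\le C\gamma_N^{1/2}$. The mass in $I(t)$ is conserved. Summing over the $N$ disjoint translates of $I(t)$, we get
\[
\norm{g(\cdot,t)}_1\ge-N\int_{I(t)}g\,dx=\rb\,H(t)-\rmin H_0\ge(\rb-\rmin)H_0-Ct\,\gamma_N^{1/2}.
\]
Since $\inf_N\gamma_N=0$, it follows that $S_1(t)\ge(\rb-\rmin)H_0$ for every $t$.
\end{proof}

\begin{proof}[Proof of part \textup{(iv)}]
By Lemma~\ref{lem:spec}, $0<\gamma\le m$. If $\rmin>0$, the assertion follows from Lemmas~\ref{lem:upper} and~\ref{lem:sine}, because $S_1\le S_p\le S_\infty$.

Let $\rmin=0$. For $p=\infty$ we have $\rb\le S_\infty(t)\le\rmax$, since vacuum persists. For $p<\infty$, in view of the same two lemmas, it suffices to prove
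\begin{equation}\label{eq:vac}
S_p(t)\ge\rb\,\big(H_0e^{-\sigma mt}\big)^{1/p}.
\end{equation}
Take the data $\rho_0^N$ with $N=N_j$ from Lemma~\ref{lem:spec}. By \eqref{eq:square}, \eqref{eq:A} and \eqref{eq:K}, we have $A\to a$ and $Kg\to0$ as $j\to\infty$, uniformly in $(x,t)\in\T\times[0,\infty)$. Since $\rho=0$ on $I(t)$,
\[
H'=N\int_{I(t)}\partial_xu\,dx=-N\int_{I(t)}A\Big(m\rb+Kg+\int\rho(x+s)\,d\mu_{\rm s}\Big)dx .
\]
The density also vanishes on the translates of $I(t)$ by multiples of $1/N$. Hence $\int_{I(t)}\rho(x+s)\,dx\le\rmax\langle Ns\rangle/N$. It follows that $H'\ge-\sigma mH-\eps_j$, where $\eps_j\to0$ does not depend on $t$. Thus $H(t)\ge H_0e^{-\sigma mt}-\eps_jt$. Since $\norm g_p^p\ge\rb^{\,p}H$, letting $j\to\infty$ proves \eqref{eq:vac}.
\end{proof}

\subsection{Further discussions on the main results}

For the Greenshields function the entropy identity has no error term, and the kernel need not be monotone. We use the local theory of \cite{CDKP}. For a nonnegative kernel of bounded variation and a bounded datum, it gives a unique bounded weak solution on a time interval whose length depends on the datum only through $\norm{\rho_0}_\infty$.

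\begin{prop}\label{prop:linear}
Let $U(\rho)=1-\rho$. Let $w\in C^1([0,\delta])$ be nonnegative with integral one, extended by zero, and define $\gamma$ by \eqref{eq:gamma} with the signed measure $\mu=-dw$. Then $\gamma>0$ if and only if there are $C,\lambda>0$ such that every $\rho_0\in\cX$ generates a global solution with $\norm{\rho(\cdot,t)-\rb}_2\le Ce^{-\lambda t}\norm{\rho_0-\rb}_2$. If $\gamma>0$, one can take $\lambda=\rb\gamma/2$.
\end{prop}

\begin{proof}
Let $\gamma>0$ and $m=w(0)-w(\delta)$. As in Lemma~\ref{lem:spec}, $m\ge\gamma$. We have
\[
\cL\rho=w(\delta)\big(\rho(\cdot+\delta)-\rho\big)-m\rho-\int_0^\delta\rho(\cdot+s)w'(s)\,ds .
\]
The density stays nonnegative, so the last integral is bounded by $B=\lceil\delta\rceil\,\rb\max|w'|$. Let $M=\max\{\rmax,B/m\}$. By \eqref{eq:renorm} and \eqref{eq:rearr},
\[
\frac d{dt}\int(\rho-M)_+\,dx=M\int_{\{\rho>M\}}\cL\rho\,dx\le0 .
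\]
So $\rho\le M$, and the solution is global. Moreover,
\[
V'=-\sum_k\gamma_k|\hat g(k)|^2\le-\gamma\norm g_2^2\le-\rb\gamma V .
\]
By \eqref{eq:Vbounds}, the estimate holds with $C=(2M/\rb)^{1/2}$ and $\lambda=\rb\gamma/2$.

Conversely, assume the estimate and take $\rho_0=\rb+\theta\cos2\pi kx$. Equation \eqref{eq:mode} holds with $R=-g\tq$. For fixed $t$, it gives $|\hat g(k,t)|=\frac\theta2e^{-\rb\gamma_kt}+O(\theta^2)$. Letting $\theta\to0$ and then $t\to\infty$ yields $\rb\gamma_k\ge\lambda$ for every $k\ge1$.
\end{proof}

\subsection{A counterexample with a non-monotone kernel}\label{sec:counter}

For general $U$, a spectral gap cannot replace monotonicity. Let $b\ge0$ be smooth and supported in $[\frac14,\frac34]$, with $\int b\,ds=1$ and $b(1-s)=b(s)$. Define
\[
w(s)=\tfrac12(1-s)+\tfrac34b(s)\quad(0<s<1),\qquad U(r)=1-(r-\rb/2)_+ ,
\]
with $w=0$ for $s\ge1$. Then $U$ satisfies (A2). By the symmetry of $b$,
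\[
\gamma_k=2\pi k\int_0^1\sin(2\pi ks)\,w(s)\,ds=\tfrac12\qquad\text{for all }k\ge1 .
\]
Take $\rho_0=4\rb\,\mathbf 1_{[0,1/4]}$, extended periodically. A vehicle in this platoon sees other vehicles only at distances $s\le\frac14$ or $s\ge\frac34$, where $w\le\frac12$. So $q\le\rb/2$ and $u=1$ on the platoon, and $\rho_0(x-t)$ is a solution that never approaches the uniform flow. By Proposition~\ref{prop:linear}, the same kernel is globally stabilizing for the Greenshields function.

\section{Examples}\label{sec:examples}

\textbf{Example 1.} For the linear kernel $w(s)=2(\delta-s)/\delta^2$ on $(0,\delta)$,
\[
\gamma_k=\frac2\delta\Big(1-\frac{\sin2\pi k\delta}{2\pi k\delta}\Big),\qquad m=\frac2\delta .
\]
If $\delta\le\frac12$, the inequality $|\sin kx|\le k|\sin x|$ gives $\gamma=\gamma_1$. For $U(\rho)=1-\rho$ and positive data, Theorem~\ref{thm:rate} then proves the exponent $\rb\gamma_1$, which was predicted in \cite{HD} for nearly uniform data. If $\frac12<\delta<1$, then $\gamma_1>m\ge\gamma$, and the worst-case exponent is strictly smaller than that prediction.

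For $\delta=0.2$ we have $\gamma\approx2.43$ and $m/2=5$, so vacuum does not lower the $L^2$ exponent. This is consistent with the fitted value $2.53\rb$ in Experiment~5 of \cite{HD}. For $\delta=1$ we have $\gamma=m=2$, and vacuum halves the $L^2$ exponent. The factor $\frac12$ in Theorem~\ref{thm:rate}(ii) is therefore optimal.

\textbf{Example 2.} For the exponential kernel $w(s)=\delta^{-1}e^{-s/\delta}$, we have $m=1/\delta$ and $\gamma=4\pi^2\delta/(1+4\pi^2\delta^2)$. The exponent for positive data is largest at $\delta=1/(2\pi)$, where it equals $\pi\sigma$.

\textbf{Example 3.} For the constant kernel, $\gamma_k=(1-\cos2\pi k\delta)/\delta$, and $\gamma=0$ for every $\delta$. If $\delta=j/N$ in lowest terms, every solution converges to a traveling wave of period $1/N$. This accounts for the residual waves seen with $\delta=0.2$ in Experiments~1 and~2 of \cite{HD}. If $\delta$ is irrational, every solution converges to the uniform flow, but there is no rate valid for all data.

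\section{Conclusions and future work}\label{sec:conclusion}

For non-increasing kernels, the linearized equation decides the global behavior of the nonlocal LWR model on a ring. The uniform flow attracts all solutions exactly when no nonzero Fourier mode is neutral. It does so at a uniform exponential rate exactly when there is a spectral gap. For kernels without a Cantor part, the nonlinear exponent equals the linear one unless vacuum lowers it to $\sigma m/p$.

Some questions remain. For kernels with a Cantor part, the estimates above place the $L^2$ exponent between $\sigma\gamma/2$ and $\sigma\gamma$ but do not determine it in every case. When $\gamma=0$ and $w$ is not resonant, we have not found how slowly an individual solution can converge. We have not treated the degenerate case $U'(\rb)=0$. Finally, the example in Section~\ref{sec:counter} uses a flat part of $U$. We do not know whether a spectral gap suffices for non-monotone kernels when $U$ is nonlinear and strictly decreasing.

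\end{document}
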